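# Right-angled Artin subgroups of $Sp_{2m}$ and the least degree of a faithful representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which right-angled Artin groups embed in a given real or complex symplectic group. The answer is expressed by the minimum skew rank of a graph. The same invariant gives the least degree of an arbitrary faithful representation up to a factor of two, and both bounds are attained.

## §1. Introduction and results

Right-angled Artin groups have long been known to be linear [Hu, HW, DJ], and many other groups owe their linearity to this fact. The standard constructions give matrices whose size is proportional to the number of generators. In this paper we ask how small the matrices can be.

Button [Bu] studied this problem, and Wang [Wa] constructed representations of small degree for particular graphs. The lower bounds known to us for general graphs come from direct products. Following Abért [Ab], Kionke and Schesler [KS] showed that a product of $k$ nonsolvable groups needs degree at least $2k$. For a typical graph on $n$ vertices this gives a bound of order $\log n$. For a graph without triangles it gives only a constant.

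We solve the problem exactly for symplectic representations, and up to a factor of two for arbitrary ones.

Let $\Lambda$ be a finite simple graph with nonempty vertex set $V$. The group $A(\Lambda)$ has generators $x_v$, $v\in V$, and a relation $x_ux_v=x_vx_u$ for each edge $uv$. We call two vertices *opposed* if they are distinct and not adjacent. A vertex is *dominating* if no vertex is opposed to it.

Let $K$ be a field of characteristic zero, and let $\omega$ be the standard symplectic form on $K^{2m}$. A *labelling* of $\Lambda$ in $K^{2m}$ is a family of nonzero vectors $p_v$, $v\in V$, such that
$$\omega(p_u,p_v)\ne0\iff u\text{ and }v\text{ are opposed}.$$
Denote by $s_K(\Lambda)$ the least $2m$ for which a labelling exists.

Denote by $r_K(\Lambda)$ the least rank of a skew-symmetric $V\times V$ matrix over $K$ whose nonzero entries are exactly those at opposed pairs. This is the *minimum skew rank* of the complement of $\Lambda$, see [IMA]. We have $s_K=r_K$ if there is no dominating vertex, and $s_K=r_K+2$ otherwise (Lemma 2.1).

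**Main Theorem.** *Let $K=\mathbb R$ or $\mathbb C$. The following conditions are equivalent:*

(a) *$A(\Lambda)$ embeds in $Sp_{2m}(K)$;*

(b) *some subgroup of finite index in $A(\Lambda)$ embeds in $Sp_{2m}(K)$;*

(c) *$s_K(\Lambda)\le 2m$.*

For $K=\mathbb R$ or $\mathbb C$, let $d_K(\Lambda)$ be the least $d$ such that $A(\Lambda)$ embeds in $GL_d(K)$. If $\Lambda$ is complete, then $d_K(\Lambda)=1$.

**Theorem A.** *If $\Lambda$ is not complete, then*
$$\tfrac12\,r_K(\Lambda)+1\le d_K(\Lambda)\le r_K(\Lambda).$$
*For every positive even value of $r_K$, each of the two bounds is attained. The lower bound also holds for subgroups of finite index.*

A graph is *$k$-degenerate* if each of its nonempty subgraphs has a vertex of degree at most $k$. The least such $k$ is its *degeneracy*.

**Theorem B.**

(i) *The proportion of graphs on $n$ numbered vertices that satisfy $n/20<d_K(\Lambda)\le n$ tends to $1$ as $n\to\infty$.*

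(ii) *On a class of graphs closed under taking subgraphs, $d_K$ is bounded if and only if the degeneracy is bounded. If the largest degeneracy in the class is $k$, then $k/20<\max d_K\le 2k+2$.*

(iii) *There are bipartite graphs for which both the girth and $d_K$ are arbitrarily large.*

Thus the classical constructions are optimal up to a constant factor for almost all graphs. Moreover, the degree cannot be bounded in terms of the chromatic number of $\Lambda$ or the cohomological dimension of $A(\Lambda)$.

The representations behind these results use transcendental parameters and need not be discrete. Over the integers we prove a weaker estimate.

**Theorem C.** *Let $s=s_{\mathbb Q}(\Lambda)$, and let $\chi$ be the chromatic number of $\Lambda$. The least $D$ such that $A(\Lambda)$ embeds in $SL_D(\mathbb Z)$ satisfies*
$$s/2\le D\le \chi+s(s+1)/2 .$$
*If $\Lambda$ is $k$-degenerate, then $D\le 2(k+1)(k+2)$. In particular, $SL_{84}(\mathbb Z)$ contains $A(\Lambda)$ for every planar graph $\Lambda$.*

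The paper is organized as follows. In §2 we obtain the lower bounds from commutators. In §3 we turn an arbitrary labelling into a faithful representation and prove the Main Theorem and Theorem A. Theorems B and C are proved in §4. In §5 we give an application to mapping class groups and state what remains open.

## §2. Commutators and the lower bounds

**2.1. Lemma.** *If $\Lambda$ has no dominating vertex, then $s_K=r_K$. Otherwise $s_K=r_K+2$.*

*Proof.* The Gram matrix of a labelling in $K^{2m}$ has the required nonzero entries and rank at most $2m$. If $z$ is dominating, then all the vectors lie in the hyperplane $p_z^\perp$, on which $\omega$ has rank $2m-2$. This gives the lower bounds for $s_K$.

Conversely, a skew-symmetric matrix of rank $r$ defines a form on $K^V$. The quotient by its kernel is a symplectic space of dimension $r$, and the matrix is the Gram matrix of the images of the basis vectors. For a matrix with the required nonzero entries, only the dominating vertices receive the zero vector. If there are such vertices, add an orthogonal symplectic plane and label all of them by one nonzero vector of this plane. ∎

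**2.2.** Let $H\subset A(\Lambda)$ have finite index, and choose $q\ge1$ such that $x_v^q\in H$ for all $v$. If $u$ and $v$ are opposed, killing the other generators maps $A(\Lambda)$ onto the free group on $x_u,x_v$. Hence
$$x_u^q\text{ and }x_v^q\text{ commute}\iff u\text{ and }v\text{ are not opposed}.\tag1$$

The next proof applies to an arbitrary graph the alternating form used for direct products in [KS].

**2.3. Proposition.** *Let $K$ be any field of characteristic zero. If there is an embedding $\rho:H\to GL_d(K)$, then $r_K(\Lambda)\le 2d-2$.*

*Proof.* Put $X_v=\rho(x_v^q)$ and $[X,Y]=XY-YX$. Since $K$ is infinite, (1) allows us to choose a vector $e$ and a covector $f$ such that $f(e)\neq0$ and $f([X_u,X_v]e)\ne0$ for all opposed $u,v$. Consider the alternating form
$$\beta(X,Y)=f([X,Y]e)$$
on $d\times d$ matrices. The entry $\beta(X_u,X_v)$ is nonzero exactly when $u$ and $v$ are opposed.

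The matrices $X$ that preserve both $Ke$ and $\ker f$ form a subspace of codimension $2d-2$. For such an $X$ we have $Xe=\lambda e$ and $fX=\lambda f$ with the same $\lambda$, so $\beta(X,\cdot)=0$. Therefore $\beta$ has rank at most $2d-2$. ∎

In the symplectic case, passing to the Lie algebra saves a factor of two.

**2.4. Proposition.** *Let $K=\mathbb R$ or $\mathbb C$. If there is an embedding $\rho:H\to Sp_{2m}(K)$, then $\Lambda$ has a labelling in $K^{2m}$.*

*Proof.* Let $G_v\subset Sp_{2m}(\mathbb C)$ be the Zariski closure of the group generated by $\rho(x_v^q)$. It is infinite and defined over $K$. After replacing $q$ by a multiple, we may assume that every $G_v$ is connected. Its Lie algebra is spanned over $\mathbb C$ by a nonzero $K$-subspace $\mathfrak g_v\subset\mathfrak{sp}_{2m}(K)$.

Two connected subgroups commute if and only if their Lie algebras commute. By (1), $[\mathfrak g_u,\mathfrak g_v]\ne0$ exactly when $u$ and $v$ are opposed. Choose $(X_v)\in\prod_v\mathfrak g_v$ outside finitely many proper algebraic subsets, so that every $X_v$ is nonzero and
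$$[X_u,X_v]\ne0\iff u\text{ and }v\text{ are opposed}.$$

For $Y\in\mathfrak{sp}_{2m}(K)$ we have $\omega(Ye,e')=-\omega(e,Ye')$. It follows that
$$2\,\omega(X_ue,X_ve)=-\omega(e,[X_u,X_v]e).\tag2$$
It also follows that the bilinear form $\omega(e,Ye')$ is symmetric. Hence the quadratic form $\omega(e,Ye)$ vanishes identically only when $Y=0$.

Choose $e\in K^{2m}$ such that all $X_ve$ are nonzero and the right-hand side of (2) is nonzero for all opposed pairs. Then $p_v=X_ve$ is a labelling. ∎

## §3. Generic transvections and the upper bounds

**3.1. The representation.** Let $F$ be a field of characteristic zero. Suppose that nonzero vectors $p_v\in F^d$ and nonzero covectors $\ell_v$ satisfy
$$\ell_u(p_v)\ne0\iff u\text{ and }v\text{ are opposed}.\tag3$$
Put $N_v=p_v\ell_v$. Then $N_uN_v=0$ whenever $u$ and $v$ are equal or adjacent. Taking independent variables $t_v$, we obtain a homomorphism
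$$\rho:A(\Lambda)\to SL_d\big(F[t_v:v\in V]\big),\qquad \rho(x_v^a)=I+a\,t_vN_v .$$

The use of transvections with indeterminate entries goes back to Humphries [Hu]. We need to allow arbitrary linear relations among the $p_v$ and among the $\ell_v$. Such relations can cause cancellation in the expansion of $\rho(g)$, so we look for a monomial that occurs in only one term.

**3.2. Theorem.** *The homomorphism $\rho$ is injective.*

The proof is given in 3.5, after a combinatorial lemma.

**3.3. The order on the positions of a word.** Let $g\ne1$, and write
$$g=x_{v_1}^{a_1}\cdots x_{v_L}^{a_L}$$
with $L$ as small as possible. Then $L\ge1$ and all $a_i$ are nonzero. We call $v_i$ the *letter* of the position $i$.

A nonempty set of positions $i_1<\dots<i_h$ is *linked* if $v_{i_j}$ and $v_{i_{j+1}}$ are opposed for every $j<h$. For $i<j$, write $i\prec j$ if some linked set begins at $i$ and ends at $j$. This is a partial order, the heap order of the word in the sense of Viennot [Vi]. It has three properties.

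(a) *Every linked set is a chain.* This follows from the definition.

(b) *Every maximal chain is linked.* Let $i\prec j$ be consecutive elements of a maximal chain. An interior element of a linked set from $i$ to $j$ could be added to the chain. So there is no such element, and $v_i,v_j$ are opposed.

(c) *Positions with the same letter are comparable.* Let $i<j$ and $v_i=v_j$. If no letter between these positions were opposed to $v_i$, we could move the two factors together and decrease $L$. Hence some set $\{i,k,j\}$ with $i<k<j$ is linked.

**3.4. Lemma.** *There is a maximal chain $C$ such that no other chain contains each letter the same number of times as $C$.*

*Proof.* Number the vertices $w_1,\dots,w_n$ and put $C_0=\varnothing$. Obtain $C_h$ from $C_{h-1}$ by adding all positions with letter $w_h$ that are comparable with every element of $C_{h-1}$. By (c), each $C_h$ is a chain. A position with letter $w_h$ that is not added is incomparable with some element of $C_{h-1}$. Thus $C=C_n$ is maximal.

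Let $S$ be a chain with the same letter multiplicities as $C$. We show by induction on $h$ that the positions in $S$ with letters $w_1,\dots,w_h$ form exactly $C_h$. Suppose this holds for $h-1$. Every position in $S$ with letter $w_h$ is then comparable with all of $C_{h-1}$, and so belongs to $C_h$. Since the multiplicities of $w_h$ agree, the claim holds for $h$. Therefore $S=C$. ∎

**3.5.** *Proof of Theorem 3.2.* Expanding the product, we get
$$\rho(g)=I+\sum_{S\ne\varnothing}\Big(\prod_{i\in S}a_it_{v_i}\Big)N_S,$$
where, for $S=\{i_1<\dots<i_h\}$,
$$N_S=N_{v_{i_1}}\cdots N_{v_{i_h}}=\Big(\prod_{j<h}\ell_{v_{i_j}}(p_{v_{i_{j+1}}})\Big)\,p_{v_{i_1}}\ell_{v_{i_h}} .$$
By (3), $N_S\ne0$ if and only if $S$ is linked. By (a), only chains contribute to the sum.

Take $C$ from Lemma 3.4. The nonconstant monomial $\prod_{i\in C}t_{v_i}$ arises from no chain other than $C$, so its coefficient is $\big(\prod_{i\in C}a_i\big)N_C$. This is nonzero by (b) and because $F$ has characteristic zero. Hence $\rho(g)\neq I$. ∎

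**3.6.** *Proof of the Main Theorem.* Clearly (a) implies (b), and Proposition 2.4 shows that (b) implies (c).

Assume (c), and take a labelling in $K^{2m}$. Put $\ell_v=\omega(p_v,\cdot)$, and let $F\subset K$ be the field generated by the coordinates of the $p_v$. Then (3) holds. Since $F$ is countable, we can choose values $t_v\in K$ that are algebraically independent over $F$. By Theorem 3.2 the resulting representation is faithful. Each generator acts by the symplectic transvection $y\mapsto y+t_v\,\omega(p_v,y)\,p_v$. ∎

**3.7.** *Proof of Theorem A.* The lower bound is Proposition 2.3.

For the upper bound, delete all dominating vertices, say $j$ of them. The remaining graph $\Lambda'$ is nonempty, has no dominating vertex, and has the same value $r=r_K$. Moreover, $A(\Lambda)=A(\Lambda')\times\mathbb Z^j$. Embed $A(\Lambda')$ in $Sp_r(K)$, and send a basis of $\mathbb Z^j$ to the scalar matrices given by $j$ distinct primes. Taking determinants shows that the product embeds in $GL_r(K)$.

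*The upper bound is attained.* Let $\Lambda$ be the complement of $k$ disjoint edges. Then $r_K=2k$, and $A(\Lambda)$ is a product of $k$ free groups of rank two. By the result of [KS] quoted in §1, $d_K\ge2k$.

*The lower bound is attained.* Take vertices $a_1,\dots,a_k,b_1,\dots,b_k$. For all $i\ne j$, join $a_i$ to $a_j$ and to $b_j$, and draw no other edges. Every skew-symmetric matrix with the required nonzero entries has the form
$$\begin{pmatrix}0&\Delta\\-\Delta&*\end{pmatrix}$$
with $\Delta$ diagonal and invertible. Thus $r_K=2k$.

Let $e_0,\dots,e_k$ be a basis of $K^{k+1}$. Let $\alpha_i$ multiply $e_i$ by $2$ and fix the other basis vectors. For a transcendental $t\in K$ and $n\in\mathbb Z$, put
$$P_{j,n}=e_0+2^ne_j,\qquad L_{j,n}=-e_0^*+2^{-n}e_j^*,\qquad \beta_{j,n}=I+tP_{j,n}L_{j,n}.$$
Then $\alpha_i\beta_{j,n}\alpha_i^{-1}=\beta_{j,n+\delta_{ij}}$. Also
$$L_{i,n}(P_{j,n'})=\delta_{ij}2^{n'-n}-1,$$
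which vanishes exactly when $(i,n)=(j,n')$. The assignment $x_{a_i}\mapsto\alpha_i$, $x_{b_j}\mapsto\beta_{j,0}$ therefore defines a representation.

Every element of $A(\Lambda)$ can be written as $wz$, where $z$ lies in the subgroup generated by the $x_{a_i}$ and $w$ is a freely reduced word in the elements $x_{a_j}^nx_{b_j}x_{a_j}^{-n}$. If $w$ has $h\ge1$ syllables, the last formula shows that the image of $wz$ has degree exactly $h$ in $t$. If $w$ is empty, the image is trivial only for $z=1$. So the representation is faithful, and $d_K=k+1$. ∎

## §4. Sparse graphs, random graphs and integer matrices

The next two lemmas adapt standard arguments on minimum rank. The first is the vertex-by-vertex construction of orthogonal representations, compare [LSS]. The second counts zero patterns, as is done for symmetric matrices in [HHMS].

**4.1. Lemma.** *If $\Lambda$ is $k$-degenerate, then $s_{\mathbb Q}(\Lambda)\le2k+2$.*

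*Proof.* Order the vertices so that each has at most $k$ earlier neighbours. We choose the vectors $p_v\in\mathbb Q^{2k+2}$ in this order, keeping any $k+1$ or fewer of them linearly independent.

At the vertex $v$, let $U$ be the $\omega$-orthogonal complement of the vectors of its earlier neighbours. Since $\dim U\ge k+2$, the space $U$ is not contained in the span of any $k$ or fewer earlier vectors. If an earlier vertex $u$ is opposed to $v$, then $p_u\notin U^\perp$ by the independence condition, so $U\not\subset p_u^\perp$. Choose $p_v\in U$ outside these finitely many proper subspaces. ∎

**4.2. Lemma.** *Let $\Lambda$ have $n$ vertices and $M\ge1$ edges. At most $1.98^M$ of its $2^M$ spanning subgraphs $\Lambda'$ satisfy $r_{\mathbb C}(\Lambda')\le M/(5n)$. All the others satisfy $d_K(\Lambda')>M/(10n)+1$.*

*Proof.* Let $r$ be the largest even integer not exceeding $M/(5n)$. If $r=0$, then $\Lambda'$ must be complete, so there is at most one such subgraph.

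Let $r>0$. For each $\Lambda'$ in question there are vectors $p_v\in\mathbb C^r$, possibly zero, such that an edge $uv$ of $\Lambda$ belongs to $\Lambda'$ exactly when $\omega(p_u,p_v)=0$. Thus $\Lambda'$ is determined by a zero pattern of $M$ quadratic polynomials in $N=nr\le M/5$ variables.

By [RBG], polynomials of degrees $d_1,\dots,d_M$ in $N$ variables over a field have at most $\binom{N+\sum d_i}{N}$ zero patterns. In our case this number is at most
$$\binom{N+2M}{N}\le\big(e(1+2M/N)\big)^N\le(11e)^{M/5}<1.98^M,$$
since the second expression increases with $N$. The last assertion of the lemma follows from Proposition 2.3 and the inequality $d_{\mathbb R}\ge d_{\mathbb C}$. ∎

**4.3.** *Proof of Theorem B.* For (i), apply Lemma 4.2 to the complete graph. The upper bound follows from Theorem A, since $r_K\le n$.

The upper bound in (ii) follows from Lemma 4.1 and the Main Theorem. A graph of degeneracy $k\ge1$ has a subgraph of minimum degree $k$, for which $M/n\ge k/2$. By Lemma 4.2, some subgraph of it has $d_K>k/20$. For $k=0$ this inequality is trivial.

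For (iii), there are regular graphs of any prescribed degree $k\ge3$ and arbitrarily large girth [ES]. Their bipartite double covers have the same degree and no smaller girth. Apply Lemma 4.2 to these covers. ∎

**4.4.** *Proof of Theorem C.* Proposition 2.3 and Lemma 2.1 give $s\le r_{\mathbb Q}+2\le 2D$.

For the upper bound we use reflections. Let $W$ be the right-angled Coxeter group with generators $y_{v,\varepsilon}$, where $v\in V$ and $\varepsilon=\pm1$. Two distinct generators commute exactly when their vertices are adjacent. The map $x_v\mapsto y_{v,1}y_{v,-1}$ embeds $A(\Lambda)$ in $W$, see [HW].

Choose a labelling by vectors $p_v\in\mathbb Z^s$ and a proper colouring $c:V\to\{1,\dots,\chi\}$. Define $q_v\in\mathbb Z^s$ by $q_v^{T}y=\omega(p_v,y)$. Let $\mathcal L$ be the lattice of pairs $(z,Q)$, where $z\in\mathbb Z^\chi$ and $Q$ is a symmetric integer $s\times s$ matrix. Its rank is $\chi+s(s+1)/2$. For $i=(v,\varepsilon)$, put
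$$b_i=(\varepsilon e_{c(v)},\,p_vp_v^T),\qquad f_i(z,Q)=2\varepsilon z_{c(v)}-4\,q_v^TQq_v .$$
For $j=(u,\varepsilon')$ we have
$$f_i(b_j)=2\varepsilon\varepsilon'\delta_{c(u),c(v)}-4\,\omega(p_v,p_u)^2 .$$
This equals $2$ if $i=j$, equals $0$ if $u$ and $v$ are adjacent, and is at most $-2$ in every other case. Hence $y_i\cdot\xi=\xi-f_i(\xi)b_i$ defines an action of $W$ on $\mathcal L$.

We now use the positivity theorem of Tits and Vinberg [BB, §§4.1–4.2]. For a matrix $f_i(b_j)$ with these properties, $W$ acts on the real vector space with basis $\{\hat b_j\}$ by $y_i\hat b_j=\hat b_j-f_i(b_j)\hat b_i$. The theorem says that if $wy_i$ is shorter than $w$, then all coordinates of $w\hat b_i$ are nonpositive.

Every $w\ne1$ has such an index $i$. The linear map $\hat b_j\mapsto b_j$ is equivariant, and the functional $(z,Q)\mapsto\operatorname{tr}Q$ is positive on every $b_j$. This functional is therefore negative on $wb_i$, so $wb_i\ne b_i$. Thus $W$ acts faithfully on $\mathcal L$. Each $x_v$ acts as a product of two reflections and has determinant $1$.

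Finally, a $k$-degenerate graph has $\chi\le k+1$ and $s\le2k+2$, which gives $D\le2(k+1)(k+2)$. Planar graphs are $5$-degenerate. ∎

## §5. Final remarks

**5.1. Mapping class groups.** Labellings arise naturally in Teichmüller theory. Let $S$ be a closed orientable surface of genus $g\ge2$.

**Corollary.** *Every right-angled Artin subgroup of the mapping class group of $S$ embeds in $Sp_{6g-6}(\mathbb R)$. No smaller symplectic group contains all of them.*

*Proof.* Suppose $A(\Lambda)$ embeds in the mapping class group. By [KK], one can assign a nonempty multicurve to each vertex so that two multicurves intersect essentially exactly when the vertices are opposed.

For an essential simple closed curve $\alpha$, let $\tau_\alpha$ be the Fenchel–Nielsen twist field on Teichmüller space. It vanishes nowhere. By [Wo], the Weil–Petersson symplectic product of $\tau_\alpha$ and $\tau_\beta$ is a fixed nonzero multiple of the derivative of the length of $\beta$ along $\tau_\alpha$. This derivative is zero if the curves are disjoint. If they intersect, it is a nonzero real-analytic function, because the length is then strictly convex along the twist flow [Ke].

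Choose a point of Teichmüller space at which the finitely many relevant nonzero functions do not vanish. Label each vertex by a generic linear combination of the twist vectors of its multicurve. This is a labelling in a symplectic space of dimension $6g-6$, and the Main Theorem applies.

For the second assertion, take pants curves $\alpha_1,\dots,\alpha_{3g-3}$ and curves $\beta_i$ such that $\beta_i$ meets $\alpha_j$ exactly when $i=j$. By [Ko], sufficiently high powers of the Dehn twists in these curves generate the right-angled Artin group of their disjointness graph. The block matrix in 3.7 shows that this graph has $r_K=6g-6$. ∎

**5.2. Open questions.** We have not determined $d_K(\Lambda)$ exactly. The examples in 3.7 show that it is not a function of $r_K(\Lambda)$ alone. We do not know whether the square in Theorem C is necessary, or whether the chromatic number there can be replaced by a function of the clique number. Our upper bounds also say nothing about positive characteristic, where transvections have finite order.
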